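\documentclass[12pt,a4paper]{amsart}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\SN}{\mathcal{SN}}
\newcommand{\Mcal}{\mathcal{M}}
\newcommand{\Ncal}{\mathcal{N}}
\newcommand{\Ical}{\mathcal{I}}
\newcommand{\bfrak}{\mathfrak{b}}
\newcommand{\cfrak}{\mathfrak{c}}
\newcommand{\dfrak}{\mathfrak{d}}
\newcommand{\Por}{\mathbb{P}}
\newcommand{\Qnm}{\dot{\mathbb{Q}}}
\newcommand{\Loc}{\mathbb{LOC}}
\newcommand{\Fn}{\mathrm{Fn}}
\newcommand{\leqT}{\preceq_{\mathrm{T}}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\res}{{\upharpoonright}}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\non}{non}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\dom}{dom}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
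\newtheorem{question}[theorem]{Question}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title[Chains of models and strong measure zero]{On chains of models and the cardinal characteristics of the strong measure zero ideal}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{03E17, 03E35, 03E40}
\keywords{Strong measure zero, cardinal characteristics, Cohen reals, slaloms}

\begin{document}

\begin{abstract}
We give a short proof of Cardona's theorem that the strong measure zero ideal can satisfy $\add(\SN)=\cov(\SN)<\non(\SN)<\cof(\SN)$, with these cardinals and the continuum prescribed. The main observation is that $\dfrak_\theta\leq\cof(\SN)$ whenever the reals are exhausted by a chain of models of regular length $\theta$ with a Cohen real over each model. The proof needs no Yorioka ideals, no dominating systems and no preservation theorem for matrix iterations.
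\end{abstract}

\maketitle

\section{Introduction}

For an ideal $\Ical$ on $2^\omega$, we write $\add(\Ical)$ for the least size of a subfamily whose union is not in $\Ical$, $\cov(\Ical)$ for the least size of a subfamily covering $2^\omega$, $\non(\Ical)$ for the least size of a set not in $\Ical$, and $\cof(\Ical)$ for the least size of a $\subseteq$-cofinal subfamily. The meager and null ideals are denoted by $\Mcal$ and $\Ncal$. This paper concerns the ideal $\SN$ of strong measure zero sets, which goes back to Borel.

Yorioka \cite{Yor} computed $\cof(\SN)$ in certain models by writing $\SN$ as an intersection of auxiliary ideals, now named after him. His method led to the following consistency results.
\begin{enumerate}[(C1)]
\item (Cardona, Mej\'ia and Rivera-Madrid \cite{CMR}) $\non(\SN)<\cov(\SN)<\cof(\SN)$.
\item (Cardona \cite{Car}) $\add(\SN)=\cov(\SN)<\non(\SN)<\cof(\SN)$, with $\cfrak$ in any position relative to $\cof(\SN)$.
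\item (Brendle, Cardona and Mej\'ia \cite{BCM}) $\add(\SN)<\cov(\SN)<\non(\SN)<\cof(\SN)$.
\end{enumerate}

Our subject is (C2). Cardona's proof starts from a matrix iteration and a theorem on the preservation of Cohen reals along it. It then uses a structure theorem from \cite{CM19} to build a \emph{dominating system} of bases for Yorioka ideals, and it bounds $\cof(\SN)$ from below by a transfinite recursion along this system. The shortest earlier proof that we know is that of Cardona and Mej\'ia \cite{CM25}, which also allows $\non(\SN)$ to be singular. It bounds $\cof(\SN)$ from above through the characteristics of Yorioka ideals and from below through a principle $\mathbf{DS}(\delta)$ asserting that a dominating system exists. Its model comes from a matrix iteration with vertical support restrictions.

We replace these tools with two estimates, both proved directly from the definition of strong measure zero. The notation is explained in Section~\ref{sec:pre}.

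\begin{mainthm}[Theorems \ref{thm:chain} and \ref{thm:slalom}]\label{thmA}\
\begin{enumerate}[(i)]
\item Let $\theta$ be regular and uncountable. If the reals are exhausted by an increasing $\theta$-sequence of transitive models, with a Cohen real over each, then $\cov(\SN)\leq\theta\leq\non(\SN)$ and $\dfrak_\theta\leq\cof(\SN)$.
\item Let $W$ be a directed set and $\lambda\geq\dfrak$. If there are slaloms $\la\varphi_a\mid a\in W\ra$ such that each real is localized by $\varphi_a$ for all large enough $a$, then $\bfrak(W)\leq\add(\SN)$ and $\cof(\SN)\leq\dfrak_W^\lambda$.
\end{enumerate}
\end{mainthm}

From these we obtain the main theorem of \cite{Car} in full (Theorems B and 4.3 of the 2020 preprint). The hypothesis $\kappa^{<\kappa}=\kappa$ made there is not needed.

\begin{mainthm}\label{thmB}
Suppose that $\kappa\leq\lambda$ are regular and uncountable, $\lambda^{<\lambda}=\lambda$, and $\lambda_1,\lambda_2$ are infinite cardinals with $\lambda\leq\lambda_1=\lambda_1^{\aleph_0}$ and $\lambda_2^\lambda=\lambda_2$. Then some cofinality preserving poset forces $\cfrak=\lambda_1$ together with
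\begin{enumerate}[(I)]
\item $\add(\Ncal)=\non(\Mcal)=\kappa$ and $\cov(\Mcal)=\cof(\Ncal)=\lambda$;
\item $\add(\SN)=\cov(\SN)=\kappa$, $\non(\SN)=\lambda$ and $\cof(\SN)=\dfrak_\lambda=\dfrak^\lambda_{\kappa\times\lambda}=\lambda_2$.
\end{enumerate}
\end{mainthm}

The model is obtained as follows.
\begin{enumerate}[(P1)]
\item Cohen forcings arrange $\dfrak_\lambda=\lambda_2$ and $\cfrak=\lambda_1$.
\item At each point of the product order $\kappa\times\lambda$ we add a slalom that is generic over everything below that point. Then Theorem~\ref{thmA}(ii) applies.
\item Cutting $\kappa\times\lambda$ in one direction gives a chain of models of length $\kappa$, and cutting it in the other gives one of length $\lambda$. Theorem~\ref{thmA}(i) applies to both.
\end{enumerate}

Several ingredients are borrowed. The forcing is a nonlinear iteration in the manner of Hechler \cite{Hec}, see also \cite{GJ}. Burke and Kada \cite{BK} used such iterations with localization forcing, and Mej\'ia \cite{Mej} developed the matrix approach to constellations like (I). The bound $\cov(\SN)\leq\theta$ is a standard argument, see Pawlikowski \cite{Paw} and \cite[Lemma~8.2.6]{BJ}. Theorem~\ref{thmA}(ii) combines Yorioka's intersections along a dominating family with the use of slaloms behind Carlson's inequality $\add(\Ncal)\leq\add(\SN)$ \cite{Carl}. Perfect sets of Cohen reals are used in \cite{Car} to build dominating systems, and the lower bound there, following \cite{Yor}, is also a Tukey connection from $\lambda^\lambda$. Our contribution is the explicit formula \eqref{eq:Xh} for such a connection, which removes the recursion and all hypotheses on Yorioka ideals, together with the symmetric use of the two chains in (P3).

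Section~\ref{sec:pre} collects standard facts. Theorems~\ref{thmA} and~\ref{thmB} are proved in Sections~\ref{sec:bounds} and~\ref{sec:model}. Section~\ref{sec:open}, which is not needed for these proofs, treats singular $\lambda$ and Cardona's theorem on dominating systems, and ends with a question.

\section{Preliminaries}\label{sec:pre}

For $s\in2^{<\omega}$ let $[s]:=\{x\in2^\omega\mid s\subseteq x\}$. For $f\in\omega^\omega$, an \emph{$f$-cover} of $X\subseteq2^\omega$ is a sequence $\sigma$ of binary strings with $|\sigma(n)|=f(n)$ for all $n$ and $X\subseteq\bigcup_n[\sigma(n)]$. The set $X$ belongs to $\SN$ if it has an $f$-cover for every $f$. Clearly $\SN\subseteq\Ncal$.

For a directed preorder $W$, let $\bfrak(W)$ and $\dfrak(W)$ be the least sizes of an unbounded and of a cofinal subset. Products and powers are ordered pointwise, and $\dfrak_W^\lambda:=\dfrak(W^\lambda)$. For regular $\theta$, the cardinal $\dfrak_\theta$ is the cofinality of $\theta^\theta$ under eventual domination. Thus $\dfrak_\theta\leq\dfrak(\theta^\theta)$. We write $\dfrak$ for $\dfrak_\omega$, and recall that $\dfrak=\dfrak(\omega^\omega)$. The Tukey relation $S\leqT T$ means that there are maps $\Psi_1\colon S\to T$ and $\Psi_2\colon T\to S$ such that $\Psi_1(s)\leq t$ implies $s\leq\Psi_2(t)$. It gives $\bfrak(T)\leq\bfrak(S)$ and $\dfrak(S)\leq\dfrak(T)$.

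A \emph{slalom} is a sequence $\varphi$ of sets $\varphi(n)\subseteq\omega$ with $|\varphi(n)|\leq n$. It \emph{localizes} $x\in\omega^\omega$, written $x\in^*\varphi$, if $x(n)\in\varphi(n)$ for all but finitely many $n$. When convenient we identify $2^{<\omega}$ with $\omega$.

We use the following textbook facts, see \cite{BJ,Kun}.
\begin{enumerate}[(F1)]
\item $\add(\Ncal)\leq\non(\Mcal)$, and each of $\cov(\Mcal)$, $\dfrak$, $\non(\Ncal)$ is at most $\cof(\Ncal)$.
\item (Bartoszy\'nski, \cite[Thm.~2.3.9]{BJ}) $\add(\Ncal)$ is the least size of a subset of $\omega^\omega$ that no single slalom localizes, and $\cof(\Ncal)$ is the least number of slaloms needed to localize all of $\omega^\omega$.
\item A finite support iteration of ccc posets is ccc. If every iterand has two incompatible conditions, then any $\omega$ consecutive steps add a Cohen real over the preceding model.
\item Suppose that every countable subset of $W$ is bounded. In a ccc extension, every function from a ground model set into $W$ lies pointwise below a ground model function. (Bound the countably many possible values at each argument.)
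\item If $\lambda^{<\lambda}=\lambda$ is uncountable and $\lambda_2^\lambda=\lambda_2$ is infinite, then $\Fn_{<\lambda}(\lambda_2\times\lambda,\lambda)$ is ${<}\lambda$-closed, preserves cofinalities, and forces $\dfrak_\lambda=2^\lambda=\lambda_2$. (Fewer than $\lambda_2$ functions depend on fewer than $\lambda_2$ of the generic ones, and cannot dominate any of the others.)
\end{enumerate}

The next lemma is also well known.

\begin{lemma}\label{lem:cohen}
Let $M$ be a transitive model of ZFC over which there is a Cohen real.
\begin{enumerate}[(a)]
\item The set $2^\omega\cap M$ has an $f$-cover for every $f\in\omega^\omega\cap M$.
\item Some set $P\notin\SN$ is contained in every dense open set coded in $M$.
\end{enumerate}
\end{lemma}

\begin{proof}
A Cohen real provides an $M$-generic filter for each poset that is countable in $M$.

(a) Add a sequence $\sigma$ with $|\sigma(n)|=f(n)$ by finite initial segments. For each $x\in2^\omega\cap M$ it is dense to have $\sigma(n)=x\res f(n)$ for some $n$.

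(b) Add $t\in(2^{<\omega})^\omega$ by finite initial segments, and let $P$ consist of all concatenations
\[t(0)\,i_0\,t(1)\,i_1\,t(2)\,i_2\cdots\qquad(i_n\in\{0,1\}).\]
Let $U$ be a dense open set coded in $M$. Given $t\res n$, there are only finitely many strings $u=t(0)\,i_0\cdots t(n-1)\,i_{n-1}$. Treating them one after another, we can choose $t(n)$ so that $[u\,t(n)]\subseteq U$ for all of them. Hence $P\subseteq U$ by genericity.

Let $f(n)$ be the length of $t(0)\,i_0\cdots t(n)\,i_n$. If $|\sigma(n)|=f(n)$ for all $n$, then taking each $i_n$ different from the last digit of $\sigma(n)$ gives a point of $P$ outside $\bigcup_n[\sigma(n)]$. So $P$ has no $f$-cover.
\end{proof}

Finally, \emph{localization forcing} $\Loc$ consists of the slaloms $\varphi$ whose \emph{width} $\sup_n|\varphi(n)|$ is finite, pointwise larger slaloms being stronger. Conditions with different singletons at $n=1$ are incompatible. Two conditions of width at most $m$ that agree below $2m$ are both extended by their pointwise union. Thus $\Loc$, as computed in any inner model, is $\sigma$-linked and hence ccc. A condition of width $m$ can be extended by adding $x(n)$ at every $n>m$, so the pointwise union of a generic filter is a slalom localizing every $x\in\omega^\omega$ of the ground model.

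\section{A connection between $\SN$, chains of models and slaloms}\label{sec:bounds}

\begin{definition}
Let $\theta$ be regular and uncountable. A \emph{Cohen chain of length $\theta$} is an increasing sequence $\la M_\alpha\mid\alpha<\theta\ra$ of transitive models of ZFC such that every real belongs to some $M_\alpha$ and there is a Cohen real over each $M_\alpha$.
\end{definition}

\begin{theorem}\label{thm:chain}
If there is a Cohen chain of length $\theta$, then
\begin{enumerate}[(a)]
\item $\non(\Mcal)\leq\theta\leq\cov(\Mcal)$ and $\cov(\SN)\leq\theta\leq\non(\SN)$;
\item $\theta^\theta\leqT\SN$, and so $\dfrak_\theta\leq\cof(\SN)$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) Let $c_\alpha$ be Cohen over $M_\alpha$. Any fewer than $\theta$ meager Borel sets are coded in a single $M_\alpha$, and therefore all miss $c_\alpha$. Hence $\cov(\Mcal)\geq\theta$ and $\{c_\alpha\mid\alpha<\theta\}$ is not meager.

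Put $R_\alpha:=2^\omega\cap M_\alpha$. Every $f\in\omega^\omega$ lies in some $M_\beta$ with $\beta\geq\alpha$, so $R_\alpha\in\SN$ by Lemma~\ref{lem:cohen}(a). The sets $R_\alpha$ cover $2^\omega$, and each set of size ${<}\theta$ is contained in one of them. Hence $\cov(\SN)\leq\theta\leq\non(\SN)$.

(b) Let $P_\alpha$ be given by Lemma~\ref{lem:cohen}(b) for $M_\alpha$. For $h\in\theta^\theta$ define
\begin{equation}\label{eq:Xh}
X_h:=\bigcup_{\alpha<\theta}\bigl(P_\alpha\cap R_{h(\alpha)}\bigr).
\end{equation}
To see that $X_h\in\SN$, fix $f\in\omega^\omega$, say $f\in M_\gamma$. In $M_\gamma$, enumerate $2^{<\omega}$ and pad the $n$-th string to a string $s_n$ of length at least $f(2n)$. Then $U:=\bigcup_n[s_n]$ is dense and open, so it contains $P_\alpha$ for all $\alpha\geq\gamma$. Consequently
\[X_h\smallsetminus U\subseteq R_\delta\in\SN,\qquad\text{where }\delta:=\sup_{\alpha<\gamma}h(\alpha)<\theta.\]
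We obtain an $f$-cover of $X_h$ by using $s_n\res f(2n)$ at the even places and covering $R_\delta$ at the odd places.

Now let $Y\in\SN$. For each $\alpha$ we have $P_\alpha\not\subseteq Y$, so we can choose $g_Y(\alpha)<\theta$ such that $R_{g_Y(\alpha)}$ contains a point of $P_\alpha\smallsetminus Y$. If $h(\alpha)\geq g_Y(\alpha)$, this point belongs to $X_h$. Thus $X_h\subseteq Y$ implies $h\leq g_Y$.
\end{proof}

\begin{theorem}\label{thm:slalom}
Let $W$ be a directed set, let $\lambda\geq\dfrak$, and let $\la\varphi_a\mid a\in W\ra$ be slaloms such that
\begin{equation}\label{eq:star}
\forall x\in\omega^\omega\ \exists a\in W\ \forall b\geq a\ (x\in^*\varphi_b).
\end{equation}
Then $\SN\leqT W^\lambda$. In particular, $\bfrak(W)\leq\add(\SN)$ and $\cof(\SN)\leq\dfrak_W^\lambda$.
\end{theorem}

\begin{proof}
Fix a pointwise dominating family $\{f_\gamma\mid\gamma<\lambda\}\subseteq\omega^\omega$. For $F\in W^\lambda$ let
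\[Y_F:=\bigcap_{\gamma<\lambda}\{x\in2^\omega\mid x\res f_\gamma(n)\in\varphi_{F(\gamma)}(n)\text{ for infinitely many }n\}.\]
To see that $Y_F\in\SN$, fix $g\in\omega^\omega$. Split $\omega$ into sets $J_n$ of size $n$, and choose $\gamma$ such that $f_\gamma(n)\geq g(k)$ whenever $k\in J_n$. The set $\varphi_{F(\gamma)}(n)$ contains at most $n$ strings of length $f_\gamma(n)$. Assign them to distinct places $k\in J_n$, and cut the string at place $k$ down to length $g(k)$. Filling the unused places arbitrarily gives a $g$-cover of $Y_F$.

Now let $X\in\SN$ and $\gamma<\lambda$. Split $\omega$ into infinitely many infinite sets and cover $X$ along each of them. This gives an $f_\gamma$-cover $\sigma$ such that every $x\in X$ extends $\sigma(n)$ for infinitely many $n$. By \eqref{eq:star}, choose $F_X(\gamma)\in W$ such that $\sigma\in^*\varphi_b$ for all $b\geq F_X(\gamma)$. Then $F_X\leq F$ implies $X\subseteq Y_F$. The last assertion follows because $\bfrak(W)\leq\bfrak(W^\lambda)$.
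\end{proof}

\section{The model for the cardinal characteristics of $\SN$}\label{sec:model}

Let $W$ be a well-founded partial order, and put $W_a:=\{b\in W\mid b<a\}$. For downward closed $A\subseteq W$ we define a poset $\Por_A$, by recursion along $W$.
\begin{itemize}
\item A condition is a finite function $p$ with $\dom p\subseteq A$ such that each $p(a)$ is a nice $\Por_{W_a}$-name for a member of $\Loc$.
\item $q\leq p$ if $\dom p\subseteq\dom q$ and, for every $a\in\dom p$, the condition $q\res W_a$ forces $q(a)\leq p(a)$ in $\Por_{W_a}$.
\end{itemize}
Restriction to a downward closed set preserves $\leq$, and transitivity follows from this by induction. Let $\Qnm_a$ name $\Loc$ as computed in the extension by $\Por_{W_a}$.

\begin{lemma}\label{lem:iter}
Let $A\subseteq B$ be downward closed subsets of $W$.
\begin{enumerate}[(a)]
\item $\Por_A$ is a complete suborder of $\Por_B$.
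\item If $B\smallsetminus A=\{a\}$, then $\Por_B$ is forcing equivalent to $\Por_A*\Qnm_a$.
\item $\Por_W$ is ccc. If $W\smallsetminus A$ is infinite, it adds a Cohen real over the extension by $\Por_A$.
\item If $|W|\leq\cfrak$, then $|\Por_W|\leq\cfrak$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Since restriction preserves $\leq$, conditions of $\Por_A$ that are compatible in $\Por_B$ are compatible in $\Por_A$. If $p\in\Por_B$ and $r\leq p\res A$ in $\Por_A$, then $r\cup p\res(B\smallsetminus A)$ extends both $r$ and $p$. So $p\res A$ is a reduction of $p$.

(b) Note that $W_a\subseteq A$. On the dense set of conditions with $a$ in their domain, consider the map $p\mapsto(p\res A,p(a))$. By the proof of (a), $q\res A$ forces $q(a)\leq p(a)$ if and only if $q\res W_a$ does, so the map is an order embedding. Its range is dense, since any $\Por_A$-name for a member of $\Qnm_a$ is forced by densely many conditions to equal a nice $\Por_{W_a}$-name for such a member.

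(c) Well-order $W$ by listing first $A$ and then $W\smallsetminus A$, each in order of nondecreasing rank. All initial segments of this list are downward closed. By (b) and the finiteness of domains, the corresponding posets form, up to equivalence, a finite support iteration of the $\Qnm_a$. This iteration has $\Por_A$ as one of its stages, so (F3) applies.

(d) Use induction along $W$: a ccc poset of size at most $\cfrak$ has at most $\cfrak^{\aleph_0}=\cfrak$ nice names for reals.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmB}]
Let $W:=\kappa\times\lambda$ with the product order.

\emph{Step 1: the forcing.} By (F5), pass to a cofinality preserving extension $V_0$ in which $\dfrak_\lambda=2^\lambda=\lambda_2$. No countable sequences are added, so $\lambda_1^{\aleph_0}=\lambda_1$ still holds. Add $\lambda_1$ Cohen reals to obtain a model $V_1$ of $\cfrak=\lambda_1$. Let $G$ be $\Por_W$-generic over $V_1$, and work from now on in $V_1[G]$. By Lemma~\ref{lem:iter}(c),(d), this is a ccc extension of $V_0$ in which $\cfrak=\lambda_1$.

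By (F4), the $\lambda_2$ functions in $W^\lambda\cap V_0$ are cofinal in $W^\lambda$. Also, given $\mu<\lambda_2$ members of $\lambda^\lambda$, (F4) applied on $\mu\times\lambda$ bounds them by a family of $\mu$ functions that belongs to $V_0$. Such a family is not dominating. Hence
\begin{equation}\label{eq:d}
\lambda_2\leq\dfrak_\lambda\quad\text{and}\quad\dfrak_W^\lambda\leq\lambda_2.
\end{equation}

\emph{Step 2: the slaloms.} For downward closed $A$ write $N_A:=V_1[G\cap\Por_A]$. A nice name for a real involves only countably many coordinates, and countable subsets of $W$ are bounded. So every real belongs to some $N_{W_a}$. By Lemma~\ref{lem:iter}(b), coordinate $b$ adds a slalom $\varphi_b$ localizing all members of $\omega^\omega\cap N_{W_b}$. As $N_{W_a}\subseteq N_{W_b}$ for $a\leq b$, these slaloms satisfy \eqref{eq:star}.

Since $\bfrak(W)=\kappa$ and $|W|=\lambda$, (F2) gives $\kappa\leq\add(\Ncal)$ and $\cof(\Ncal)\leq\lambda$. In particular $\dfrak\leq\lambda$, so Theorem~\ref{thm:slalom} gives $\kappa\leq\add(\SN)$ and $\cof(\SN)\leq\dfrak_W^\lambda$.

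\emph{Step 3: the two chains.} Each $W_a$ is contained in some $\rho\times\lambda$ with $\rho<\kappa$, and in some $\kappa\times\xi$ with $\xi<\lambda$. These sets are downward closed and have infinite complements. By Lemma~\ref{lem:iter}(c), both
\[\la N_{\rho\times\lambda}\mid\rho<\kappa\ra\quad\text{and}\quad\la N_{\kappa\times\xi}\mid\xi<\lambda\ra\]
are therefore Cohen chains. Apply Theorem~\ref{thm:chain} to each. Together with Step 2, (F1) and \eqref{eq:d}, this yields
\begin{gather*}
\kappa\leq\add(\Ncal)\leq\non(\Mcal)\leq\kappa,\qquad
\lambda\leq\cov(\Mcal)\leq\cof(\Ncal)\leq\lambda,\\
\kappa\leq\add(\SN)\leq\cov(\SN)\leq\kappa,\qquad
\lambda\leq\non(\SN)\leq\non(\Ncal)\leq\lambda,\\
\lambda_2\leq\dfrak_\lambda\leq\cof(\SN)\leq\dfrak_{\kappa\times\lambda}^\lambda\leq\lambda_2.
\end{gather*}
This proves (I) and (II).
\end{proof}

\section{Remarks and an open problem}\label{sec:open}

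\begin{remark}
In \cite{CM25}, the assumptions that $\lambda$ is regular and $\lambda^{<\lambda}=\lambda$ are weakened to $\cof([\lambda]^{<\kappa})=\lambda$ and $\nu^{<\nu}=\nu$, where $\nu:=\cf(\lambda)$. The first of these implies $\nu\geq\kappa$. The proof above gives the same values of $\cfrak$ and of the four characteristics of $\SN$ in that setting, after two changes.

First, begin with $\Fn_{<\nu}(\lambda_2\times\nu,\nu)$, which forces $\dfrak_\nu=2^\lambda=\lambda_2$. Second, let $W$ be a well-founded cofinal subset of $[\lambda]^{<\kappa}$ of size $\lambda$. For each regular $\theta\in[\kappa,\lambda]$, split $\lambda$ into $\theta$ nonempty pieces, and let $A_\alpha$ consist of the members of $W$ contained in the union of the first $\alpha$ pieces. Then $\la N_{A_\alpha}\mid\alpha<\theta\ra$ is a Cohen chain. Theorem~\ref{thm:chain} gives $\cov(\SN)\leq\kappa$, $\lambda\leq\non(\SN)$ and $\dfrak_\nu\leq\cof(\SN)$. Step 2 is unchanged.
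\end{remark}

The idea of \eqref{eq:Xh} also removes the recursion from Cardona's bounds for dominating systems \cite[Theorem~A]{Car}. A $\lambda$-dominating system supplies the data of the next proposition, with the $\Ical_\gamma$ being Yorioka ideals, and his hypothesis $\mathrm{minnon}\geq\lambda$ gives $\non(\SN)\geq\lambda$.

\begin{prop}
Let $\lambda$ be an infinite cardinal, and let $\SN=\bigcap_{\gamma<\lambda}\Ical_\gamma$ for ideals $\Ical_\gamma$ on $2^\omega$. Let $S$ be directed with minimum $0$. Suppose that, for each $\gamma<\lambda$, the family $\la A_i^\gamma\mid i\in S\ra$ is increasing and cofinal in $\Ical_\gamma$, and that $\bigcap_{\eta<\gamma}A_0^\eta\notin\Ical_\gamma$. Then $\SN\leqT S^\lambda$. If moreover $S=\kappa\times\lambda$ with $\kappa\leq\lambda\leq\non(\SN)$, then $\lambda^\lambda\leqT\SN$.
\end{prop}

\begin{proof}
The map $F\mapsto\bigcap_\gamma A^\gamma_{F(\gamma)}$ from $S^\lambda$ to $\SN$ is monotone and has cofinal range, which proves the first claim.

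For the second, let $T_\xi:=\kappa\times\{\xi\}$ if $\kappa<\lambda$, and $T_\xi:=\{(\xi,\xi)\}$ if $\kappa=\lambda$. Choose points $y_i^\gamma\in\bigcap_{\eta<\gamma}A_0^\eta\smallsetminus A_i^\gamma$, and for $h\in\lambda^\lambda$ put $X_h:=\{y_i^\gamma\mid\gamma<\lambda,\ i\in T_{h(\gamma)}\}$. For every $\eta$, the set $X_h\smallsetminus A_0^\eta$ only contains points with $\gamma\leq\eta$, so it has size ${<}\lambda$. Hence $X_h\in\Ical_\eta$ for all $\eta$, that is, $X_h\in\SN$. Given $Y\in\SN$, choose $g_Y(\gamma)$ so large that, for every $\xi\geq g_Y(\gamma)$, we have $Y\subseteq A_i^\gamma$ for some $i\in T_\xi$. For such an $i$ we have $y_i^\gamma\notin Y$. Thus $X_h\subseteq Y$ implies $h\leq g_Y$.
\end{proof}

Any model with a Cohen chain satisfies $\cov(\SN)\leq\non(\SN)$. The present method therefore cannot settle the following question from \cite{CMR,Car}, to which we do not know the answer.

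\begin{question}
Can the characteristics of $\SN$ be ordered as
\[\add(\SN)<\non(\SN)<\cov(\SN)<\cof(\SN)\,?\]
\end{question}

\end{document}
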